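\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{nearprop}{Proposition~\ref{prop:nearest}}

\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\s}{\sigma}
\newcommand{\Cantor}{2^\omega}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Dimension~1 sequences are close to their nearest randoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greenberg, Miller, Shen and Westrick that the sequences of effective Hausdorff dimension~1 are exactly the density zero modifications of Martin-L\"of random sequences. Given a sequence of dimension~1, charge $1/i^2$ for changing its $i$th bit. A cheapest way of moving it into a fixed $\Pi^0_1$ class of randoms changes only a set of bits of density zero.
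\end{abstract}

\maketitle

The randomness of a binary sequence can be read off from the prefix-free complexity of its initial segments. By the Levin--Schnorr theorem, $X\in\Cantor$ is Martin-L\"of (ML) random exactly when $K(X\rest n)\ge n-O(1)$, where $X\rest n$ consists of the first $n$ bits of~$X$. The \emph{effective Hausdorff dimension} of Lutz~\cite{Lutz}, in the form found by Mayordomo~\cite{Mayordomo}, is
\[
  \dim(X)=\liminf_{n\to\infty}\frac{K(X\rest n)}{n}.
\]
So dimension~1 is the weaker requirement that $K(X\rest n)\ge n-o(n)$. (For background, see~\cite{DH}.)

A sparse set of changes can destroy randomness, but it has no effect on dimension. Let us number the bits of a sequence $1,2,3,\dots$, write $X\Delta Y$ for the set of positions at which $X$ and $Y$ disagree, and put
\[
  d(X,Y)=\limsup_{N\to\infty}\frac{\#\{i\le N : i\in X\Delta Y\}}{N}.
\]
Sequences with $d(X,Y)=0$ are called \emph{coarsely equivalent}. Greenberg, Miller, Shen and Westrick \cite[Theorem~1.7]{GMSW} discovered that sparse changes account for the whole difference between the two notions.

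\begin{mainthm}
The sequences of effective Hausdorff dimension~$1$ are exactly those coarsely equivalent to some ML random sequence.
\end{mainthm}

Our purpose is to give a simpler proof, in which the random sequence is obtained by a single minimisation. For two sequences, or two strings of the same length, let
\[
  \rho(X,Y)=\sum_{i\in X\Delta Y}\frac1{i^2}.
\]
This metric induces the usual compact topology on $\Cantor$, so every nonempty closed set has a point that is $\rho$-nearest to~$X$. The theorem follows by applying the next result to a class of randoms.

\begin{nearprop}
Let $P$ be a nonempty $\Pi^0_1$ class, and let $Y$ be a point of $P$ that is $\rho$-nearest to~$X$. If $\dim(X)=\dim(Y)=1$, then $d(X,Y)=0$.
\end{nearprop}

The proof uses one martingale, the expected $\rho$-distance to~$P$. Along any sequence, this martingale is within $1/n$ of its limit after $n$ steps. In Section~\ref{sec:stakes} we show that dimension~1 improves $1/n$ to $o(1/n)$. In Section~\ref{sec:nearest} we apply this to $X$ and to~$Y$, and subtract.

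\medskip

The closest earlier work is the proof in~\cite{GMSW}, which is the only other proof of the theorem that we know. It divides $X$ into blocks, selects a slowly vanishing sequence of error rates suited to~$X$, and shows by induction that the error rates on any finite number of blocks can be met simultaneously. The inductive step rests on Harper's isoperimetric theorem, a lower bound for the number of extensions in a tree of randoms, and symmetry of information. None of these ingredients is needed here, and we quote nothing beyond the basic properties of~$K$.

Several ideas are borrowed. Combining concentration of measure with the compressibility of the elements of a small c.e.\ set is the method of Buhrman, Fortnow, Newman and Vereshchagin~\cite{BFNV} for finite strings, and it is also the basis of~\cite{GMSW}. The corresponding argument for small co-c.e.\ sets is used in \cite[Lemma~1.1]{GMSW}. Our concentration estimate, proved in the few lines around~\eqref{eq:moment}, is an instance of the Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding}. Applying that inequality to the conditional expectations of a distance function is the method of bounded differences \cite{Maurey,McDiarmid}; Posobin and Shen~\cite{PS} used it, with the unweighted Hamming distance, in their study of complexity under random noise. What we add is the choice of a nearest point for a summable weighting of the bits, and the argument that this one choice works at all scales.

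The papers \cite{GMSW,PS,GoMSW} also contain results on dimensions below~1, which we do not revisit.

%%%%%%%%
\section{Dimension~1 sequences and small stakes}\label{sec:stakes}
%%%%%%%%

A \emph{martingale} is a function $M$ from binary strings to nonnegative reals with $M(\s)=(M(\s0)+M(\s1))/2$. It is \emph{left-c.e.}\ if the relation $M(\s)>q$, for rational~$q$, is c.e. Say that $M$ has \emph{small stakes} if it risks at most $1/i^2$ on the $i$th bit:
\[
  |M(\s b)-M(\s)|\le 1/i^2\qquad\text{for } |\s|=i-1 \text{ and } b\in\{0,1\}.
\]
Such a martingale is bounded, and has a limit $M(Z)=\lim_n M(Z\rest n)$ along every $Z\in\Cantor$, with
\begin{equation}\label{eq:trivial}
  |M(Z)-M(Z\rest n)|\le\sum_{i>n}\frac1{i^2}\le\frac1n .
\end{equation}
To move by a fixed fraction of this amount, the martingale has to be exceptionally lucky or exceptionally unlucky. Either event lets us compress~$Z$.

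\begin{lemma}\label{lem:rate}
Let $M$ be a left-c.e.\ martingale with small stakes. If $\dim(Z)=1$, then $M(Z)-M(Z\rest n)=o(1/n)$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge2$ and write $N=kn$. We show that
\begin{equation}\label{eq:goal}
  |M(Z\rest N)-M(Z\rest n)|\le 2/N
\end{equation}
for all large~$n$. Together with \eqref{eq:trivial} at length~$N$, this gives $|M(Z)-M(Z\rest n)|\le 3/(kn)$ for all large~$n$, which suffices because $k$ is arbitrary.

Suppose that \eqref{eq:goal} fails for~$n$, and let $\s=Z\rest n$. Strictly between $M(\s)$ and $M(Z\rest N)$ there is an integer multiple $q$ of $1/N$ with $|q-M(\s)|\ge1/N$. Letting $\tau$ range over the extensions of $\s$ of length~$N$, put
\[
  S=\begin{cases}
     \{\tau : M(\tau)>q\} & \text{if } q>M(\s),\\
     \{\tau : M(\tau)\le q\} & \text{if } q<M(\s).
    \end{cases}
\]
In both cases $Z\rest N\in S$.

First we check that $S$ is small. Choose $\tau$ by tossing a fair coin. Given the earlier bits, the $i$th bit changes $M$ by $a$ or $-a$ with equal probability, for some $a\in[0,1/i^2]$. For real~$\lambda$, it therefore multiplies $e^{\lambda M}$ by a factor whose mean is $\cosh(\lambda a)\le e^{\lambda^2/(2i^4)}$. Since $\sum_{i>n}1/i^4\le 1/(3n^3)$,
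\begin{equation}\label{eq:moment}
  \mathbb E\, e^{\lambda(M(\tau)-M(\s))}\le e^{\lambda^2/(6n^3)}.
\end{equation}
Take $\lambda=\pm3n^3/N$, with the sign of $q-M(\s)$. The right side is then $e^{3n/(2k^2)}$, while the quantity averaged on the left is at least $e^{3n/k^2}$ on~$S$. So $S$ has probability at most $e^{-3n/(2k^2)}\le2^{-n/k^2}$. Hence $|S|\le2^m$, where $m=N-n-\lfloor n/k^2\rfloor$.

Now we describe $Z\rest N$. Give the integers $k$, $n$ and $qN$, and say which case holds; as $M$ is bounded, this takes $O(\log N)$ self-delimiting bits. Then give the $n$ bits of~$\s$. In the first case the decoder can now enumerate~$S$. In the second it can enumerate the extensions of $\s$ outside~$S$, and it crosses them out until at most $2^m$ extensions are left. Either way, $m$ more bits locate $Z\rest N$ in the resulting list. Thus
\[
  K(Z\rest N)\le n+m+O(\log N)=(1-1/k^3)N+O(\log N).
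\]
Since $\dim(Z)=1$, this can hold for only finitely many~$n$.
\end{proof}

%%%%%%%%
\section{Dimension~1 sequences and nearest randoms}\label{sec:nearest}
%%%%%%%%

Given a nonempty $\Pi^0_1$ class~$P$, define
\[
  f(Z)=\min_{Y\in P}\rho(Z,Y)
  \qquad\text{and}\qquad
  M(\s)=\int f(\s W)\,dW,
\]
where $W$ is distributed uniformly on~$\Cantor$. The triangle inequality gives $|f(Z)-f(Z')|\le\rho(Z,Z')$. Taking $Z=\s W$ and $Z'=\tau W$ and averaging, we get
\begin{equation}\label{eq:lipschitz}
  |M(\s)-M(\tau)|\le\rho(\s,\tau)\qquad\text{whenever }|\s|=|\tau|.
\end{equation}

\begin{lemma}\label{lem:martingale}
$M$ is a left-c.e.\ martingale with small stakes, and $M(Z)=f(Z)$ for every $Z\in\Cantor$.
\end{lemma}

\begin{proof}
Splitting the integral according to the first bit of $W$ shows that $M$ is a martingale. Its stakes are small by \eqref{eq:lipschitz}, applied to $\s0$ and~$\s1$. Its limit is $f$ because $f$ is continuous.

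Let $T$ be a computable tree whose set of paths is~$P$, and let
\[
  f_t(Z)=\min\{\rho(Z\rest t,\tau) : \tau\in T,\ |\tau|=t\}.
\]
These values are nondecreasing in~$t$, and by compactness their limit is $f(Z)$. By monotone convergence, $M(\s)$ is the supremum of the rationals $\int f_t(\s W)\,dW$, which are computable from $\s$ and~$t$. So $M$ is left-c.e.
\end{proof}

As explained in~\cite{GMSW}, the obstacle to building $Y$ from left to right is that later parts of $X$ may repeat information already placed in~$Y$. We never need to compare the information in the two sequences: $M$ depends only on~$P$, and Lemma~\ref{lem:rate} is applied to each of them separately.

\begin{proposition}\label{prop:nearest}
Let $P$ be a nonempty $\Pi^0_1$ class, and let $Y$ be a point of $P$ that is $\rho$-nearest to~$X$. If $\dim(X)=\dim(Y)=1$, then $d(X,Y)=0$.
\end{proposition}

\begin{proof}
Let $r_n$ be the sum of $1/i^2$ over all $i>n$ in $X\Delta Y$. By Lemma~\ref{lem:martingale} and the choice of~$Y$, we have $M(X)=\rho(X,Y)$ and $M(Y)=0$. So \eqref{eq:lipschitz} and Lemma~\ref{lem:rate} give
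\begin{align*}
  r_n&=\rho(X,Y)-\rho(X\rest n,Y\rest n)\\
     &\le \bigl(M(X)-M(Y)\bigr)-\bigl(M(X\rest n)-M(Y\rest n)\bigr)=o(1/n).
\end{align*}
Fix $\epsilon\in(0,1)$, and for each $N$ let $n=\lceil\epsilon N\rceil$. Every disagreement in $(n,N]$ contributes at least $1/N^2$ to~$r_n$. Therefore
\[
  \#\{i\le N: i\in X\Delta Y\}\le n+N^2r_n=\epsilon N+o(N).
\]
So $d(X,Y)\le\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{theorem}[Greenberg, Miller, Shen and Westrick]\label{thm:main}
The sequences of effective Hausdorff dimension~$1$ are exactly those coarsely equivalent to some ML random sequence.
\end{theorem}

\begin{proof}
Choose an integer $c$ large enough that the $\Pi^0_1$ class
\[
  P=\{Y : (\forall n)\ K(Y\rest n)\ge n-c\}
\]
is nonempty. Its members are ML random and have dimension~1. If $\dim(X)=1$, take $Y\in P$ that is $\rho$-nearest to~$X$. By Proposition~\ref{prop:nearest}, $d(X,Y)=0$.

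Conversely, suppose that $Y$ is ML random and $d(X,Y)=0$. Then $X\rest n$ and $Y\rest n$ differ in $j_n=o(n)$ positions, and this set of positions can be specified with $\log\binom{n}{j_n}+O(\log n)=o(n)$ bits. Hence $n-O(1)\le K(Y\rest n)\le K(X\rest n)+o(n)$, and $\dim(X)=1$.
\end{proof}

\begin{thebibliography}{GMSW23}

\bibitem[Azu67]{Azuma}
K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem[BFNV05]{BFNV}
H.~Buhrman, L.~Fortnow, I.~Newman, and N.~Vereshchagin.
Increasing Kolmogorov complexity.
In \emph{STACS 2005}, Lecture Notes in Comput. Sci. 3404, pages 412--421. Springer, 2005.

\bibitem[DH10]{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem[GMSW18]{GMSW}
N.~Greenberg, J.~S. Miller, A.~Shen, and L.~B. Westrick.
Dimension~1 sequences are close to randoms.
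\emph{Theoret. Comput. Sci.}, 705:99--112, 2018. arXiv:1709.05266.

\bibitem[GMSW23]{GoMSW}
J.~L. Goh, J.~S. Miller, M.~I. Soskova, and L.~Westrick.
Redundancy of information: lowering effective dimension.
arXiv:2307.11690, 2023.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[Lut03]{Lutz}
J.~H. Lutz.
The dimensions of individual strings and sequences.
\emph{Inform. and Comput.}, 187:49--79, 2003.

\bibitem[Mau79]{Maurey}
B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 288:679--681, 1979.

\bibitem[May02]{Mayordomo}
E.~Mayordomo.
A Kolmogorov complexity characterization of constructive Hausdorff dimension.
\emph{Inform. Process. Lett.}, 84:1--3, 2002.

\bibitem[McD89]{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge Univ. Press, 1989.

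\bibitem[PS18]{PS}
G.~Posobin and A.~Shen.
Random noise increases Kolmogorov complexity and Hausdorff dimension.
arXiv:1808.04626, 2018.

\end{thebibliography}

\end{document}
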